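\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Area}{Area}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\cinf}{C^\infty}
\newcommand{\del}{\partial}

\begin{document}
\title[Determinants without Scattering Operators]{Determinants and Isopolar Metrics without Scattering Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Borthwick-Judge-Perry factorization of the relative determinant on a surface hyperbolic near infinity, and deduce their compactness theorem for isopolar metrics. Cutting off the funnels reduces the problem to a Fredholm determinant on a compact surface. A scalar recursion in the spectral parameter continues this determinant to the plane and bounds it there. The proof uses no scattering operator, no resolvent parametrix, and no prior knowledge of the zeros of Selberg's zeta function.
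\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a closed surface the determinant of the Laplacian is a spectral invariant by construction. On a surface of infinite area it has to be defined by a regularized trace, and the fact that the resonances determine it is a theorem. Borthwick-Judge-Perry \cite{BJP} proved this theorem and used it to show that certain classes of metrics with the same resonances are compact. Our purpose is to reach both results by a more elementary route.

Let $(X,g)$ be a complete oriented surface. We call it \textit{hyperbolic near infinity} if $X=K\cup Y$, where $K$ is compact and $Y$ is a finite, non-empty, disjoint union of funnel ends
\begin{equation}\label{eq.end}
[r_0,\infty)_r\times(\bbR/\ell_j\bbZ)_y,\qquad g=dr^2+\cosh^2r\,dy^2 .
\end{equation}
The function $\rho=e^{-r}$ defines the boundary of a compactification $\bar X$. Laplacians are positive, and throughout the paper
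\[
z=s(s-1).
\]
The resolvent $R_g(s)=(\Delta_g+z)^{-1}\colon\cinf_0(X)\to\cinf(X)$ is meromorphic on $\bbC$, with polar coefficients of finite rank \cite{MM,GZ95}. The multiplicity $m_g(s_0)$ is the dimension of the sum of the ranges of the polar coefficients at $s_0$. The poles, repeated accordingly, form the set $\calR_g$ of eigenvalues and resonances, and metrics with the same $\calR_g$ are called \textit{isopolar}. There are $O(N^2)$ poles of modulus at most $N$ \cite{GZ95}, so one may define
\[
P_g(s)=s^{m_g(0)}\prod_{0\ne\zeta\in\calR_g}\Bigl(1-\frac s\zeta\Bigr)e^{s/\zeta+s^2/2\zeta^2}.
\]

Suppose that $g$ is uniformized as $g=e^{2\varphi}\tau$, meaning that $\tau$ is convex co-compact hyperbolic and $\varphi\in\rho^2\cinf(\bar X)$; see \cite{MT,BJP}. With $\hat\Delta_g=e^{\varphi}\Delta_ge^{-\varphi}$, the relative determinant is given for large real $s$ by
\begin{equation}\label{eq.rel}
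\log D_{g,\tau}(s)=-\frac{d}{dw}\Big|_{w=0}\frac1{\Gamma(w)}\int_0^\infty t^{w-1}e^{-tz}\tr\bigl[e^{-t\hat\Delta_g}-e^{-t\Delta_\tau}\bigr]\,dt .
\end{equation}
The integral is continued meromorphically in $w$, and the trace is computed by integrating the kernel over the diagonal. We also set
\[
Z_\tau(s)=\prod_{\gamma}\prod_{n\ge0}\bigl(1-e^{-(s+n)\ell(\gamma)}\bigr),\qquad
Z_\infty(s)=\Bigl[\frac{(2\pi)^s\Gamma_2(s)^2}{\Gamma(s)}\Bigr]^{-\chi(X)} .
\]
Here $\gamma$ runs over the oriented primitive closed geodesics of $\tau$, the product converges for $\re s>1$, and $\Gamma_2$ is the double gamma function. The two results to be proved are Theorems 1.1 and 1.4 of \cite{BJP}.

\begin{theorem}\label{thm.rel}
Let $g=e^{2\varphi}\tau$ be hyperbolic near infinity and uniformized as above. Then $D_{g,\tau}$ continues meromorphically to $\bbC$, and
\[
D_{g,\tau}(s)=e^{q_g(s)-q_\tau(s)}\frac{P_g(s)}{P_\tau(s)}=e^{q(s)}\frac{P_g(s)}{Z_\tau(s)Z_\infty(s)}
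\]
with polynomials $q_g,q_\tau,q$ of degree at most two. Modulo $2\pi i\bbZ$, the set $\calR_g$ determines $q_g$ and $q$, and $\calR_\tau$ determines $q_\tau$.
\end{theorem}

\begin{theorem}\label{thm.compact}
Let $g_n=e^{2\varphi_n}\tau_n$ be isopolar metrics on $X$. Assume that $\varphi_n$ vanishes outside the convex core $\hat X_n$ of $\tau_n$, and that $\sup_n\ell(\del\hat X_n)<\infty$. After pulling back by diffeomorphisms, some subsequence converges in $\rho^{-2}\cinf(\bar X;\mathcal S^2)$ to a non-degenerate metric isopolar to the $g_n$.
\end{theorem}

Here $\mathcal S^2$ is the bundle of symmetric $2$-tensors. Both theorems come from a statement about a single metric. In \S\ref{sec.def} we define a determinant $D_g$ for which $D_{g,\tau}=D_g/D_\tau$.

\begin{theorem}\label{thm.abs}
If $(X,g)$ is hyperbolic near infinity, or is the hyperbolic plane $\bbH$, then $D_g=e^{q_g}P_g$ for a polynomial $q_g$ of degree at most two. The set $\calR_g$ determines both $D_g$ and $\chi(X)$.
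\end{theorem}

The proof has three steps. First, we replace the ends by their Dirichlet-to-Neumann map. Its eigenvalues satisfy a recursion of the form
\[
\lambda(s)=cs+\frac{\omega^2+s^2}{\lambda(s+1)+cs},
\]
which carries elementary bounds from $\re s\ge1$ to the whole plane. Second, we show that $D_g$ is a Fredholm determinant on $H^1(K)$, times a factor that depends only on the ends. This factor need not be computed, because it also occurs for hyperbolic cylinders, whose determinants are explicit. Third, we read off the zeros and the growth of $D_g$ from the Fredholm determinant.

The argument of \cite{BJP} reaches the left half-plane by a functional equation. It needs a Maass-Selberg computation, the factorization of the scattering determinant and the parametrix estimates of Guillop\'e-Zworski \cite{GZ97}, the spectral shift function, and the Patterson-Perry theorem \cite{PP} on the divisor of $Z_\tau$. The later treatments known to us \cite{BJP05,B08,BP,Book,DP} also pass through the scattering determinant. None of these tools is needed here. The Patterson-Perry theorem for surfaces is instead a consequence of Theorem \ref{thm.abs} and Lemma \ref{lem.selberg}.

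\medskip\noindent\textbf{Remarks.}
\begin{enumerate}
\item Theorem 1.1 of \cite{BJP} is displayed with $P_\tau$ in the denominator. Its assertion that the polynomial depends only on $\calR_g$ is proved and used there (\S5.3 and \S6) with $P_\tau$ normalized to equal $Z_\tau Z_\infty$. This is why we display both normalizations.
\item The funnel form \eqref{eq.end} is the setting of the proof in \cite{BJP}, where it enters through \cite{GZ97} and Appendix B. It holds automatically in Theorem \ref{thm.compact}. We make no claim about other ends of curvature $-1$. For the large end of a parabolic cylinder, for instance, an additional gamma factor is known to occur \cite{DP}.
\item Apart from the facts needed above to define $P_g$, we quote only two facts about resonances, both of them explicit computations \cite[Chapters 4, 5 and 8]{Book}. The resonances of the hyperbolic cylinder with closed geodesic of length $\ell$ are $-n+2\pi ik/\ell$ for $n\ge0$, $k\in\bbZ$, each of multiplicity two. Those of $\bbH$ are the integers $-n\le0$, with multiplicity $2n+1$.
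\end{enumerate}

Several of the ideas are borrowed. The use of Dirichlet-to-Neumann maps to glue determinants comes from Burghelea-Friedlander-Kappeler \cite{BFK} and, on non-compact manifolds, from Carron \cite{Carron}. Proposition \ref{prop.glue} is a variant of their formulas. Hassell-Zelditch \cite{HZ} and Aldana \cite{Aldana} applied such formulas to compactness problems, and Levitin-Strohmaier \cite{LS} used boundary maps to locate resonances of surfaces with cusps. The recursion comes from the classical ladder operators for the P\"oschl-Teller potential \cite{IH}. Our regularization follows Patterson \cite{Pat}; compare also \cite{AAR}. The comparison of asymptotics in \S\ref{sec.asymp} is taken from \cite{BJP}. So is the strategy of \S\ref{sec.compact}, which goes back to Osgood-Phillips-Sarnak \cite{OPS}, and doubling is used for a similar purpose in \cite{BP}.

The paper is arranged as follows. We define $D_g$ in \S\ref{sec.def} and reduce it to a Fredholm determinant in \S\ref{sec.glue}. Theorems \ref{thm.abs} and \ref{thm.rel} are proved in \S\ref{sec.hadamard}, and Theorem \ref{thm.compact} in \S\ref{sec.compact}.

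\section{Definition of the determinant}\label{sec.def}

Let $H_g(t,p,p')$ be the heat kernel of $g$, and $h(t)$ the diagonal value of the heat kernel of $\bbH$. Writing $\kappa_g$ for the curvature, set
\[
v_g=\int_X(1+\kappa_g)\,dg-2\pi\chi(X),\qquad
\Theta_g(t)=\int_X\bigl[H_g(t,p,p)-h(t)\bigr]dg+v_gh(t).
\]
If $X_r$ is the surface truncated at level $r$, the Gauss-Bonnet formula gives
\begin{equation}\label{eq.area}
\Area(X_r)=v_g+\sum\nolimits_j\ell_j\sinh r .
\end{equation}

\begin{lemma}\label{lem.heat}
We have $\int_X|H_g(t,p,p)-h(t)|\,dg\le Ct^{-1}e^{Ct}$. As $t\to0$,
\[
\Theta_g(t)\sim\sum_{j\ge0}a_jt^{j-1},\qquad a_0=\frac{v_g}{4\pi},\quad a_1=\frac{\chi(X)}6,
\]
where the $a_j$ are obtained by inserting the local heat expansions into the definition of $\Theta_g$.
\end{lemma}

\begin{proof}
Since $X$ and $\bbH$ have bounded geometry, their heat kernels are at most $Ct^{-1}\exp(Ct-d(p,p')^2/5t)$ \cite{LY}. For a point $p$ at a sufficiently large level $r$, the ball of radius $r/2$ about $p$ is isometric to a ball in $\bbH$. On this ball the difference of the two kernels with pole $p$ solves the heat equation with zero initial data. The maximum principle gives
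\begin{equation}\label{eq.gauss}
|H_g(t,p,p)-h(t)|\le C\exp(Ct-r^2/Ct).
\end{equation}
The integral of this bound against $\cosh r\,dr$, over large $r$, is $O(e^{Ct})$ as $t\to\infty$ and $O(t^\infty)$ as $t\to0$. On the remaining compact set we use the uniform expansion $H_g(t,p,p)\sim(4\pi t)^{-1}+\kappa_g(p)/12\pi+\cdots$.
\end{proof}

For large real $s$ we define $D_g(s)>0$ by the right side of \eqref{eq.rel}, with $\Theta_g(t)$ in place of the trace. Differentiating the definition, and inserting the expansion of $\Theta_g$ into it, we obtain respectively
\begin{gather}
-\del_z^2\log D_g=\int_0^\infty te^{-tz}\Theta_g(t)\,dt,\label{eq.laplace}\\
\log D_g(s)=a_0z(1-\log z)+a_1\log z+o(1),\qquad s\to+\infty.\label{eq.asymp}
\end{gather}

\begin{lemma}\label{lem.rel}
If $g$ is uniformized as $e^{2\varphi}\tau$, then the trace in \eqref{eq.rel} equals $\Theta_g-\Theta_\tau$. Consequently $D_{g,\tau}=D_g/D_\tau$.
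\end{lemma}

\begin{proof}
With respect to $d\tau$, the kernel on the diagonal is
\[
e^{2\varphi}H_g-H_\tau=e^{2\varphi}(H_g-h)-(H_\tau-h)+(e^{2\varphi}-1)h,
\]
and each of the three terms is integrable. Now $(1+\kappa_g)\,dg=(e^{2\varphi}-1+\Delta_\tau\varphi)\,d\tau$. Moreover $\int\Delta_\tau\varphi\,d\tau=0$, because $|\nabla\varphi|_\tau=O(\rho^2)$ and the level curves of $\rho$ have length $O(\rho^{-1})$. Hence $\int(e^{2\varphi}-1)\,d\tau=v_g-v_\tau$.
\end{proof}

\begin{lemma}\label{lem.selberg}
There is a universal real constant $c_0$ such that, for every convex co-compact hyperbolic metric $\tau$,
\[
D_\tau(s)=e^{\chi(X)(z+c_0)}Z_\tau(s)Z_\infty(s).
\]
\end{lemma}

\begin{proof}
The function $H_\tau(t,p,p)-h(t)$ is a sum of positive terms indexed by the non-trivial deck transformations, all of which are hyperbolic. Selberg's unfolding (see \cite{McKean}) therefore applies unchanged and gives
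\[
\Theta_\tau(t)=-2\pi\chi(X)h(t)+\sum_\gamma\sum_{m\ge1}\frac{\ell(\gamma)}{2\sinh(m\ell(\gamma)/2)}\,\frac{e^{-t/4-m^2\ell(\gamma)^2/4t}}{\sqrt{4\pi t}} .
\]
The contribution of the double sum to $\log D_\tau$ is its integral against $-e^{-tz}dt/t$, namely
\[
-\sum_\gamma\sum_{m\ge1}\frac{e^{-sm\ell(\gamma)}}{m(1-e^{-m\ell(\gamma)})}=\log Z_\tau(s).
\]
The first term is the usual identity term of the trace formula. Its contribution to the determinant is $e^{\chi(X)(z+c_0)}Z_\infty(s)$, as computed in \cite{Sarnak}.
\end{proof}

\section{Reduction to a compact surface}\label{sec.glue}

Increase $r_0$ so that $c:=\sinh r_0\ge1$ and so that \eqref{eq.end} remains valid slightly inside $K$. In this section and the next, constants may depend on $g$ and $r_0$.

\subsection{The Dirichlet-to-Neumann map of the ends}

The substitution $\sin x=1/\cosh r$ turns \eqref{eq.end} into $(dx^2+dy^2)/\sin^2x$, where $0<x\le x_0$ and $\cot x_0=c$. Let $\{e_k\}$ be the Fourier basis of $L^2(\del K,dy)$. Thus $e_k=\ell_j^{-1/2}e^{\pm i\omega_ky}$ on one boundary circle, with $0\le\omega_k\in2\pi\bbZ/\ell_j$, and $e_k=0$ on the others. A function $u(x)e_k(y)$ is annihilated by $\Delta_g+z$ exactly when
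\begin{equation}\label{eq.ode}
u''=\bigl(\omega^2+s(s-1)\csc^2x\bigr)u,\qquad\omega=\omega_k .
\end{equation}

Let $R_Y(s)$ be the Dirichlet resolvent of $Y$, extended by zero to $L^2(X)$. The positive function $\phi=\sin^{1/2}x$ satisfies $\Delta_g\phi\ge\phi/4$, so the Dirichlet Laplacian of $Y$ is at least $1/4$. Hence $R_Y(s)$ is holomorphic for $\re s>1/2$, and $\|R_Y(s)\|\le4$ for $\re s\ge1$.

For $\re s>1/2$, let $f_k(s)=u_s(x)e_k(y)$ be the square-integrable solution on $Y$ with $u_s(x_0)=1$. Explicitly,
\begin{equation}\label{eq.fk}
u_1(x)=\frac{\sinh\omega x}{\sinh\omega x_0},\qquad f_k(s)=f_k(1)-zR_Y(s)f_k(1),
\end{equation}
with $u_1=x/x_0$ if $\omega=0$. The exponents of \eqref{eq.ode} at $x=0$ are $s$ and $1-s$, and $u_s$ is a multiple of the Frobenius solution $x^s(1+O(x^2))$. The eigenvalues of the Dirichlet-to-Neumann map are
\[
\lambda_k(s)=u_s'(x_0).
\]
In particular $\lambda_k(1)=\omega_k\coth\omega_kx_0$ is comparable to $1+\omega_k$. For real $s\ge1$, integration by parts shows that
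\begin{equation}\label{eq.energy}
\lambda_k(s)=\int_Y\bigl(|\nabla f_k(s)|^2+z|f_k(s)|^2\bigr)dg>0 .
\end{equation}

The next lemma contains all the analysis that we need in the left half-plane. Let $\bbD_N=\{|s-1|\le N\}$.

\begin{lemma}\label{lem.dn}
Each $\lambda_k$ continues meromorphically to $\bbC$. For all large integers $N$ the following hold on $\bbD_N$, with $C$ independent of $k$ and $N$.
\begin{enumerate}
\item If $\omega_k\ge N^5$, then $\lambda_k$ is holomorphic and $|\lambda_k(s)-\lambda_k(1)|\le CN^4/\omega_k$.
\item If $\omega_k<N^5$, there is a function $p_k$ with $p_k(1)=1$ such that $p_k$ and $p_k\lambda_k$ are holomorphic and bounded by $N^{CN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $k$. For $\re s>1/2$ put $v=u_{s+1}'+s\cot x\,u_{s+1}$. The equation for $u_{s+1}$ gives
\[
v'=s\cot x\,v+(\omega^2+s^2)u_{s+1},
\]
and one more differentiation shows that $v$ solves \eqref{eq.ode}. Near $x=0$ it is asymptotic to a non-zero multiple of $x^s$, so it is a non-zero multiple of $u_s$. Evaluating $v'/v$ at $x_0$, we find
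\begin{equation}\label{eq.rec}
\lambda(s)=cs+\frac{\omega^2+s^2}{\lambda(s+1)+cs}.
\end{equation}
This provides the meromorphic continuation.

(1) From \eqref{eq.fk} we have, for $\re s\ge1$,
\begin{equation}\label{eq.norm}
\|f(1)\|^2\le C/(1+\omega),\qquad\|f(s)\|\le(1+4|z|)\|f(1)\| .
\end{equation}
Differentiating the Wronskian of $u_s$ and $u_1$ shows that
\[
\lambda(s)-\lambda(1)=z\int_0^{x_0}u_su_1\csc^2x\,dx .
\]
Therefore $\epsilon(s)=\lambda(s)-\omega$ satisfies $|\epsilon(s)|\le C|s|^4/\omega$ for $\re s\ge1$. In terms of $\epsilon$, the recursion reads
\[
\epsilon(\sigma)=\frac{(1+c^2)\sigma^2-(\omega-c\sigma)\,\epsilon(\sigma+1)}{\omega+c\sigma+\epsilon(\sigma+1)} .
\]
If $|\sigma|\le3N$ and $|\epsilon(\sigma+1)|\le1$, the denominator has modulus at least $\omega-CN$, and
\[
|\epsilon(\sigma)|\le(1+CN/\omega)\,|\epsilon(\sigma+1)|+CN^2/\omega .
\]
Given $s\in\bbD_N$, start from $|\epsilon(s+N)|\le CN^4/\omega$ and apply this $N$ times. Since $(1+CN^{-4})^N$ is bounded, all the values obtained are at most $C'N^4/\omega$. For large $N$ this is less than $1$, which justifies each step.

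(2) Set $A_N=1$ and $B_N=\lambda(s+N)$. For $j=N-1,\dots,0$ and $\sigma=s+j$, set
\[
A_j=B_{j+1}+c\sigma A_{j+1},\qquad B_j=c\sigma A_j+(\omega^2+\sigma^2)A_{j+1}.
\]
These functions are holomorphic on $\bbD_N$, and $\lambda=B_0/A_0$ by \eqref{eq.rec}. The initial values and the coefficients are bounded by $N^C$, so $|A_0|,|B_0|\le N^{CN}$. At $s=1$ all terms are positive and $c\sigma\ge1$, so $A_0(1)\ge1$. Take $p=A_0/A_0(1)$.
\end{proof}

\subsection{A gluing formula}

For $u\in H^1(K)$, let $\hat u_k$ be the Fourier coefficients of $u|_{\del K}$. Let $\calH$ be the space $H^1(K)$ with the equivalent norm
\[
\|u\|^2=\int_K|\nabla u|^2dg+\sum_k\lambda_k(1)|\hat u_k|^2 .
\]
Let $\iota\colon\calH\to L^2(K)$ be the inclusion and $M=\iota^*\iota$. By Weyl's law the $n$th eigenvalue of $M$ is $O(1/n)$, so $M$ is Hilbert-Schmidt. Define $\psi_k\in\calH$ by $\langle u,\psi_k\rangle=\lambda_k(1)^{1/2}\hat u_k$. These vectors are linearly independent and have norm at most one. Put
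\[
\beta_k(s)=\frac{\lambda_k(s)}{\lambda_k(1)}-1,\qquad B(s)=\sum_k\beta_k(s)\langle\,\cdot\,,\psi_k\rangle\psi_k,\qquad Q(s)=I+zM+B(s).
\]
By Lemma \ref{lem.dn}(1),
\begin{equation}\label{eq.tail}
\sum_{\omega_k\ge N^5}|\beta_k(s)|\le\sum_{\omega_k\ge N^5}CN^4\omega_k^{-2}\le C\qquad\text{on }\bbD_N .
\end{equation}
Thus $B$ is a meromorphic family of trace-class operators on $\bbC$, with polar parts of finite rank. We define the meromorphic function
\begin{equation}\label{eq.d}
d_g(s)=\det\bigl(Q(s)e^{-zM}\bigr)=e^{\tr B(s)}\det\nolimits_2Q(s),
\end{equation}
where $\det_2(I+T)=\det((I+T)e^{-T})$; see \cite[Chapter 9]{Simon}. Then $d_g(1)=1$, and
\begin{equation}\label{eq.dlog}
\del_s\log d_g=\tr\bigl[Q^{-1}\del_sQ-(2s-1)M\bigr].
\end{equation}

\begin{lemma}\label{lem.trace}
For real $s>1$ we have $1_KR_g(s)1_K=\iota Q(s)^{-1}\iota^*$. The operator $R_g(s)^2-R_Y(s)^2$ is trace-class, with trace $-\del_z^2\log d_g$.
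\end{lemma}

\begin{proof}
Let $E\colon\calH\to L^2(X)$ extend $u$ by $\sum\hat u_kf_k(s)$ on $Y$. The splitting $H^1(X)=H^1_0(Y)\oplus E\calH$ is orthogonal for the quadratic form of $\Delta_g+z$. By \eqref{eq.energy}, the value of this form on $Eu$ is $\langle Qu,u\rangle$. Solving the equation $(\Delta_g+z)u=f$ on each summand gives
\[
R_g=R_Y+EQ^{-1}E^*,
\]
and the first claim follows.

The $f_k(s)$ are orthogonal in $L^2(Y)$, and $\|f_k(s)\|^2/\lambda_k(1)=O((1+\omega_k)^{-2})$ by \eqref{eq.norm}. So the singular values of $1_YE$ are $O(n^{-1})$, and those of $E$ are $O(n^{-1/2})$. Hence each term of
\[
R_g^2-R_Y^2=R_YEQ^{-1}E^*+EQ^{-1}E^*R_Y+(EQ^{-1}E^*)^2
\]
is trace-class.

Let a dot denote $\del_z$. Differentiating the boundary value problem that defines $E$ gives $\dot E=-R_YE$. Its range lies in $H^1_0(Y)$, so orthogonality gives $\dot Q=E^*E$, and then $\ddot Q=-2E^*R_YE$. By cyclicity and \eqref{eq.dlog},
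\[
\tr[R_g^2-R_Y^2]=\tr\bigl[-Q^{-1}\ddot Q+(Q^{-1}\dot Q)^2\bigr]=-\del_z^2\log d_g.\qedhere
\]
\end{proof}

Let $g_0$ be the metric $dr^2+\cosh^2r\,dy^2$ on the disjoint union of the full cylinders $\bbR\times\bbR/\ell_j\bbZ$, with compact part $\{|r|\le r_0\}$. Its ends form two copies of $Y$, and all the preceding constructions apply to it. By Lemma \ref{lem.selberg},
\begin{equation}\label{eq.cyl}
D_{g_0}(s)=\prod_j\prod_{n\ge0}\bigl(1-e^{-(s+n)\ell_j}\bigr)^2 .
\end{equation}
This function is entire and bounded by $e^{CN^2}$ on $\bbD_N$. By Remark (3), its zeros with their multiplicities form the set $\calR_{g_0}$.

\begin{proposition}\label{prop.glue}
There are constants $b_0,b_1$ such that
\begin{equation}\label{eq.glue}
D_g(s)^2=e^{b_0+b_1z}\,D_{g_0}(s)\,\frac{d_g(s)^2}{d_{g_0}(s)} .
\end{equation}
In particular $D_g^2$ continues meromorphically to $\bbC$.
\end{proposition}

\begin{proof}
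Let $s$ be real and large, and let $1_r$ be the characteristic function of $X_r$. The Hilbert-Schmidt norm of $R_g1_r$ satisfies
\[
\|R_g1_r\|_2^2=\int_{X_r}\int_0^\infty te^{-tz}H_g(t,p,p)\,dt\,dg .
\]
So \eqref{eq.laplace}, \eqref{eq.area} and Lemma \ref{lem.heat} give
\[
-\del_z^2\log D_g=\lim_{r\to\infty}\Bigl(\|R_g1_r\|_2^2-\sum\nolimits_j\ell_j\sinh r\int_0^\infty te^{-tz}h(t)\,dt\Bigr).
\]
By Lemma \ref{lem.trace},
\[
-\del_z^2\log d_g=\lim_{r\to\infty}\bigl(\|R_g1_r\|_2^2-\|R_Y1_r\|_2^2\bigr).
\]
Subtracting, we obtain an expression for $\del_z^2\log(D_g/d_g)$ that involves only $Y$. It doubles when $Y$ is replaced by two copies of itself. Hence $\del_z^2\log(D_{g_0}/d_{g_0})=2\,\del_z^2\log(D_g/d_g)$, and we integrate twice.
\end{proof}

\section{Hadamard factorization of the determinant}\label{sec.hadamard}

\subsection{Divisor of the determinant}

Fix $s_0\in\bbC$, and let $w$ be a local coordinate vanishing there. Let $T$ be a meromorphic family of operators whose polar part $\sum_{j\ge1}T_jw^{-j}$ has finite rank. Define $\delta(T)$ as the dimension of the space of polar parts of $T(w)f(w)$, where $f$ ranges over vector-valued polynomials. This is the local McMillan degree of $T$, and it equals the rank of the block matrix $(T_{i+j-1})_{i,j\ge1}$. It does not depend on the choice of $w$, and it is unchanged when $T$ is multiplied on either side by an invertible holomorphic family.

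We use the following theorem of Gohberg-Sigal \cite{GS}; see also \cite[Appendix C]{DZ}. Suppose that $Q$ is meromorphic on $\bbC$ with polar parts of finite rank, that $Q-I$ is compact, and that $Q$ is invertible at some point. Then $Q^{-1}$ is meromorphic, and near $s_0$
\[
Q(s)=U_1(s)\Bigl(\Pi_0+\sum_{i=1}^n(s-s_0)^{\nu_i}\Pi_i\Bigr)U_2(s),\qquad\tr\Res_{s_0}Q^{-1}\del_sQ=\sum_i\nu_i .
\]
Here $U_1,U_2$ are holomorphic and invertible, the $\nu_i$ are integers, and the $\Pi_i$ are complementary projections, of rank one for $i\ge1$. Evidently $\delta(Q^{-1})$ is the sum of the positive $\nu_i$, and $-\delta(Q)$ is the sum of the negative ones. For our family $Q$, formula \eqref{eq.dlog} therefore gives
\begin{equation}\label{eq.ord}
\ord_{s_0}d_g=\delta(Q^{-1})-\delta(Q).
\end{equation}

\begin{lemma}\label{lem.mult}
$\delta(Q^{-1})=\delta(R_g)=m_g(s_0)$.
\end{lemma}

\begin{proof}
Let $T_j$ be the polar coefficients of $R_g$ and $V$ the sum of their ranges, so that $\dim V=m_g(s_0)$. Put $z_0=s_0(s_0-1)$. The identity $(\Delta_g+z)R_g=I$ shows that a power of $\Delta_g+z_0$ annihilates $V$. The elements of $V$ are thus real-analytic on a neighborhood of $Y$, so restriction to $K$ is injective on $V$. The kernels of the $T_j$ are symmetric and hence lie in $V\otimes V$. Restricting them to $K\times K$ therefore preserves the rank of the block matrix.

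By Lemma \ref{lem.trace} and analytic continuation, the restricted family is $\iota Q^{-1}\iota^*$. Since $\iota$ is injective and $\iota^*$ has dense range, it follows that $\delta(R_g)=\delta(Q^{-1})$.

If $s_0\ne1/2$, take $w=z-z_0$. Then $T_{j+1}=-(\Delta_g+z_0)T_j$, so the polar part of $R_gf$ is determined by its coefficient of $w^{-1}$. For $f=\sum f_jw^{j-1}$ this coefficient is $\sum T_jf_j$, which is an arbitrary element of $V$. Hence $\delta(R_g)=\dim V$.

If $s_0=1/2$, it is enough to see that the pole is at most simple. As $s\to1/2$ along the ray $\arg(s-1/2)=\pi/4$, the operator $(s-1/2)^2R_g(s)$ converges strongly to the projection onto the $L^2$ kernel of $\Delta_g-1/4$. For $s=1/2$ the non-zero solutions of \eqref{eq.ode} behave like $x^{1/2}$ or $x^{1/2}\log x$, and none is in $L^2(x^{-2}dx)$. So an element of this kernel vanishes on $Y$, and then on $X$ by unique continuation.
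\end{proof}

\begin{proposition}\label{prop.div}
The function $D_g$ is entire, and $\ord_{s_0}D_g=m_g(s_0)$ for every $s_0$.
\end{proposition}

\begin{proof}
Only finitely many $\lambda_k$ have a pole at $s_0$. Let $\mu$ be the sum of the orders of these poles. As the $\psi_k$ are linearly independent, $\delta(Q)=\mu$. By \eqref{eq.ord} and Lemma \ref{lem.mult},
\[
\ord_{s_0}d_g=m_g(s_0)-\mu,\qquad\ord_{s_0}d_{g_0}=m_{g_0}(s_0)-2\mu .
\]
Since $\ord_{s_0}D_{g_0}=m_{g_0}(s_0)$, formula \eqref{eq.glue} gives $\ord_{s_0}D_g^2=2m_g(s_0)$. Thus $D_g^2$ is entire with zeros of even order, and one of its two entire square roots continues $D_g$.
\end{proof}

\subsection{Growth of the determinant}

A crude bound is sufficient, since the asymptotics on the real axis will improve it.

\begin{proposition}\label{prop.order}
The entire function $D_g$ has finite order.
\end{proposition}

\begin{proof}
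We work on $\bbD_N$. Let $J$ be the set of the $O(N^5)$ indices with $\omega_k<N^5$, and regard the $\beta_k$ with $k\in J$ as independent variables in \eqref{eq.d}. Each of them multiplies an operator of rank one, so the determinant is affine in each:
\[
d_g=\sum_{S\subset J}c_S(s)\prod_{k\in S}\beta_k ,
\]
where the $c_S$ are holomorphic on $\bbD_N$. When these variables have modulus at most one, \eqref{eq.tail} bounds the trace norm of $B$ by $CN^5$. The inequality $|\det_2(I+T)|\le\exp(\|T\|_2^2/2)$ then bounds the determinant by $\exp(CN^{10})$. By Cauchy's inequalities the same bound holds for each $c_S$.

Now restore the actual $\beta_k(s)$ and let $p=\prod_{k\in J}p_k$. By Lemma \ref{lem.dn}(2), the functions $p$ and $p\,d_g$ are holomorphic and bounded by $\exp(CN^{10})$. Both equal $1$ at $s=1$. The same argument applies to $g_0$. Hence, by \eqref{eq.cyl} and \eqref{eq.glue}, we can write $D_g^2=F/G$ on $\bbD_N$, where $F,G$ are holomorphic, $|F|,|G|\le\exp(CN^{10})$, and $G(1)=1$.

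The mean of $\log|G|$ over $\del\bbD_N$ is non-negative, so the mean of $\log^+|1/G|$ is at most that of $\log^+|G|$. The mean of $\log^+|D_g|$ is therefore $O(N^{10})$. Since this function is subharmonic, it is $O(N^{10})$ on $\bbD_{N/2}$.
\end{proof}

\subsection{Asymptotics and the polynomial}\label{sec.asymp}

\begin{proof}[Proof of Theorem \ref{thm.abs}]
By Propositions \ref{prop.div} and \ref{prop.order}, $D_g$ is entire of finite order with zero set $\calR_g$. For $\bbH$ the same is true by Lemma \ref{lem.selberg} and Remark (3), because $\Gamma/\Gamma_2^2$ vanishes to order $2n+1$ at $-n$. Hadamard's theorem gives $D_g=e^{q_g}P_g$ with $q_g$ a polynomial.

Every $\zeta\in\calR_g$ has $\re\zeta<1$. So by dominated convergence
\[
(\log P_g)'''(s)=2\sum_{\zeta\in\calR_g}(s-\zeta)^{-3}\to0\qquad\text{as }s\to+\infty,
\]
and $\log P_g(s)=o(s^3)$. Together with \eqref{eq.asymp}, this forces $\deg q_g\le2$.

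If $g'$ is isopolar to $g$, then $\log D_g-\log D_{g'}$ is a polynomial in $s$. By \eqref{eq.asymp} it equals
\[
(a_0-a_0')z(1-\log z)+(a_1-a_1')\log z+o(1).
\]
This is possible only if $a_0=a_0'$, $a_1=a_1'$, and the polynomial is zero. Thus $D_g=D_{g'}$, and the Euler characteristics $6a_1$ and $6a_1'$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rel}]
The surface $(X,\tau)$ either has funnel ends or is $\bbH$, so Theorem \ref{thm.abs} applies to both $g$ and $\tau$. Lemma \ref{lem.rel} gives the first formula. Lemma \ref{lem.selberg} gives the second, with $q=q_g-\chi(X)(z+c_0)$. Both $q_g$ and $\chi(X)$ are determined by $\calR_g$.
\end{proof}

\section{Compactness of isopolar classes}\label{sec.compact}

The spectrum of $\Delta_g$ is discrete below $1/4$ and does not contain $0$. So $D_g$ is positive on $[1,\infty)$. We need Polyakov's formula \cite{Polyakov} for a compactly supported conformal factor, and we include the usual proof.

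\begin{lemma}\label{lem.polyakov}
If $g=e^{2\varphi}\tau$ with $\varphi\in\cinf_0(X)$, then
\[
\log D_g(1)=\log D_\tau(1)-\frac1{6\pi}\int_X\bigl(\tfrac12|\nabla\varphi|_\tau^2-\varphi\bigr)\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $\Delta_\epsilon=e^{-2\epsilon\varphi}\Delta_\tau$ and $f(t)=\int_0^1\tr[\varphi e^{-t\Delta_\epsilon}]\,d\epsilon$. The operators $\varphi e^{-t\Delta_\epsilon}$ are trace-class because $\varphi$ has compact support. Duhamel's formula gives
\[
\del_\epsilon\tr\bigl[e^{-t\Delta_\epsilon}-e^{-t\Delta_\tau}\bigr]=2t\tr\bigl[\varphi\Delta_\epsilon e^{-t\Delta_\epsilon}\bigr],
\]
so $\Theta_g-\Theta_\tau=-2tf'(t)$. The spectra of the $\Delta_\epsilon$ have a common positive lower bound, so $f$ and $f'$ decay exponentially. We may therefore put $z=0$ in \eqref{eq.rel} and integrate by parts:
\[
\log\frac{D_g(1)}{D_\tau(1)}=-\frac d{dw}\Big|_{w=0}\frac{2w}{\Gamma(w)}\int_0^\infty t^{w-1}f(t)\,dt=-2f_1,
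\]
where $f(t)=f_0t^{-1}+f_1+O(t)$ as $t\to0$. The local heat expansion gives
\[
f_1=\frac1{12\pi}\int_0^1\int_X\varphi\,(\epsilon\Delta_\tau\varphi-1)\,d\tau\,d\epsilon.\qedhere
\]
\end{proof}

We also use two results about a closed surface $\Sigma$. The second is invoked at the same point in \cite{BJP}.
\begin{itemize}
\item[(a)] (Mumford \cite{Mumford}.) A sequence of hyperbolic metrics on $\Sigma$, whose closed geodesics have lengths bounded away from zero, has a subsequence that converges in $\cinf$ modulo diffeomorphisms.
\item[(b)] (Osgood-Phillips-Sarnak \cite[\S2]{OPS}.) Let $\sigma_n$ be hyperbolic metrics on $\Sigma$ converging in $\cinf$, and let $\phi_n$ be smooth functions bounded in $H^1$. If each heat coefficient of $e^{2\phi_n}\sigma_n$ is independent of $n$, then the $\phi_n$ are bounded in $C^m$ for every $m$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm.compact}]
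By Theorem \ref{thm.abs}, $D_{g_n}$ is independent of $n$. By \eqref{eq.laplace} and uniqueness for the Laplace transform, so is $\Theta_{g_n}$, and hence so are the coefficients $a_j$. If $\chi(X)\ge0$, the cores have empty interior and $\varphi_n=0$. The surfaces are then planes, or cylinders with the same resonances, and so are all isometric. Assume from now on that $\chi(X)<0$.

The core $\hat X_n$ has $\tau_n$-area $A=-2\pi\chi(X)$. Its $g_n$-area is $4\pi a_0$, by \eqref{eq.area} with $r=0$. Jensen's inequality gives
\[
\int\varphi_n\,d\tau_n\le\frac A2\log\frac{4\pi a_0}A .
\]
Let $l_n$ be the length of the shortest closed geodesic of $\tau_n$. Letting $s\downarrow1$ in the Euler product shows that $Z_{\tau_n}(1)\le1-e^{-l_n}$. By Lemmas \ref{lem.polyakov} and \ref{lem.selberg}, the quantity
\[
\frac1{12\pi}\int|\nabla\varphi_n|^2d\tau_n-\frac1{6\pi}\int\varphi_n\,d\tau_n-\log Z_{\tau_n}(1)
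\]
is independent of $n$. Each of its three terms, taken with its sign, is bounded below, so each is bounded. Consequently
\begin{equation}\label{eq.bounds}
\int|\nabla\varphi_n|^2d\tau_n\le C,\qquad\Bigl|\int\varphi_n\,d\tau_n\Bigr|\le C,\qquad l_n\ge1/C .
\end{equation}

Double $(\hat X_n,\tau_n)$ along its boundary to obtain a closed hyperbolic surface $(\Sigma,\sigma_n)$. The boundary geodesics have bounded length, so they have disjoint collars of a fixed width \cite[Theorem 4.1.1]{Buser}. A closed geodesic of $\sigma_n$ either stays in one half or crosses a collar, and in both cases its length is bounded below. By (a) we may assume that $\sigma_n$ converges smoothly.

Along a further subsequence the boundary geodesics converge smoothly, and so do the Fermi coordinates $(r,\theta)$, $\theta\in\bbR/\bbZ$, on their collars. After composing with diffeomorphisms that tend to the identity, we may assume that these coordinates are independent of $n$ on slightly smaller collars. We may also assume that $\hat X_n$ is a fixed half $\hat X$ of $\Sigma$.

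The function $\varphi_n$ vanishes to infinite order on $\del\hat X$, so its even extension $\phi_n$ to $\Sigma$ is smooth. By \eqref{eq.bounds} and the Poincar\'e inequality, $\phi_n$ is bounded in $H^1$. Since $v_{g_n}$ is the $g_n$-area of $\hat X$, and $g_n$ is hyperbolic elsewhere, $a_j$ is the integral over $\hat X$ of the $j$th local heat coefficient of $g_n$. The heat coefficients of $e^{2\phi_n}\sigma_n$ are therefore the constants $2a_j$. By (b), a subsequence of the $\varphi_n$ converges in $\cinf(\hat X)$. The limit again vanishes to infinite order on $\del\hat X$.

Now reattach the funnels, using the coordinates $(r,\theta)$. On the $j$th funnel, with $\rho=e^{-r}$,
\[
\rho^2g_n=d\rho^2+\tfrac14\ell_{j,n}^2(1+\rho^2)^2d\theta^2,
\]
and the lengths $\ell_{j,n}$ have positive limits. So $g_n$ converges in $\rho^{-2}\cinf(\bar X;\mathcal S^2)$ to a metric $g$ that is hyperbolic near infinity.

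It remains to identify $\calR_g$. The convergence of the metrics implies strong convergence of the heat semigroups, and then pointwise convergence of the heat kernels by parabolic regularity. The estimates in the proof of Lemma \ref{lem.heat}, including \eqref{eq.gauss}, are uniform in $n$. Dominated convergence gives $\Theta_g=\lim\Theta_{g_n}=\Theta_{g_1}$. Hence $D_g=D_{g_1}$, and $\calR_g=\calR_{g_1}$ by Proposition \ref{prop.div}.
\end{proof}

\end{document}
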